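\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{esint}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rY}{\mathring{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
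\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Fundamental solutions without regularity assumptions]{Pointwise bounds for fundamental solutions of Stokes systems with arbitrary measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fundamental solution $(V,\Pi)$ of the stationary Stokes system in $\bR^d$, $d\ge3$, and the Green function in a half space, assuming only that the coefficients are measurable and strongly elliptic.
We show that it exists for all poles outside a set of dimension less than $d-2$, and that $V$, $D_xV$, $\Pi$, and $D_xD_yV$ obey the classical pointwise bounds up to a product of a weight in $x$ and a weight in $y$.
The weights are uniformly locally integrable to a power greater than $2d/(d-2)$ for the velocity and greater than $2$ for gradients and the pressure.
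Examples show that none of the numbers $d-2$, $2d/(d-2)$, $2$ can be improved.
For each operator we also determine the best integrability of the weights.
In particular, the unweighted bound for $V$ is equivalent to a local boundedness estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with the stationary Stokes system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\cL u+\nabla p=f+\divg F\\
&\divg u=g
\end{aligned}
\right.
\end{equation}
in $\Omega=\bR^d$ or $\Omega=\bR^d_+=\{x_1>0\}$, $d\ge3$, with $u=0$ on $\partial\Omega$. Here
\[
\cL u=-D_\alpha(A^{\alpha\beta}D_\beta u)=-\divg(ADu),
\]
repeated indices are summed, and $A(x)$ acts on $d\times d$ matrices by $(A\xi)^i_\alpha=A^{\alpha\beta}_{ij}\xi^j_\beta$.
Our only hypothesis is that $A$ is measurable and that, for some $\lambda\in(0,1)$,
\begin{equation}\label{ell}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\lambda^{-1}|\xi|
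\qquad\text{for all }x\in\bR^d,\ \xi\in\bR^{d\times d}.
\end{equation}
The adjoint $\cL^*$ is the operator whose coefficient is the transpose of $A$.

Choi--Yang \cite{CY} constructed the fundamental solution $(V(x,y),\Pi(x,y))$ and proved
\begin{equation}\label{classical}
|V(x,y)|\le C|x-y|^{2-d},\qquad 0<|x-y|\le R_0,
\end{equation}
provided that the solutions of the homogeneous systems for $\cL$ and $\cL^*$ satisfy a scale invariant H\"older estimate.
In the half space they used, in addition, a boundedness estimate at the boundary.
Their approach goes back to the work of Hofmann--Kim \cite{HK} and Kang--Kim \cite{KK} on elliptic systems.
Bounded domains are treated in Choi--Lee \cite{CL} and the conormal problem in Choi--Dong--Kim \cite{CDK}.
Choi--Dong \cite{CD} obtained pointwise bounds for $D_xV$ and $\Pi$ when the coefficients have Dini mean oscillation.
All of these papers assume some regularity of the coefficients or of the solutions.
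In the plane no such assumption is needed for the velocity; see Choi--Kim \cite{CK}.

For elliptic systems without pressure, two papers dispense with regularity assumptions.
Conlon--Giunti--Otto \cite{CGO} proved, for symmetric coefficients, that the Green function exists for almost every pole.
They obtained optimal bounds for integrals in both variables $x$ and $y$, and for expectations when the coefficients are stationary random fields.
Giunti--Otto \cite{GO} showed that the exceptional poles form a set of zero $q$-capacity for some $q>2$, hence of dimension less than $d-2$.
They observed that De Giorgi's example \cite{DG} gives exceptional sets of dimension at least $d-3$.
Neither paper gives pointwise bounds for a fixed coefficient field.

Our aim is to prove pointwise bounds under \eqref{ell} alone.
For every $R>0$ and almost all $x,y$ with $|x-y|\le R$, we show that
\begin{equation}\label{intro}
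\begin{aligned}
|V(x,y)|&\le C\,w_R(x)\,w_R^*(y)\,|x-y|^{2-d},\\
|D_xV(x,y)|+|\Pi(x,y)|&\le C\,m_R(x)\,w_R^*(y)\,|x-y|^{1-d},\\
|D_xD_yV(x,y)|+|D_y\Pi(x,y)|&\le C\,m_R(x)\,m_R^*(y)\,|x-y|^{-d}.
\end{aligned}
\end{equation}
On every cube of size $R$, the $L_{s_0}$-means of $w_R,w_R^*$ and the $L_{q_0}$-means of $m_R,m_R^*$ are at most $C$, where $s_0>2d/(d-2)$, $q_0>2$, and $C$ depend only on $d$ and $\lambda$.
There is no loss in the power of $|x-y|$, not even a logarithmic one.
To our knowledge, such bounds have not been obtained before for elliptic systems either.
The result is optimal in the following ways.
\begin{enumerate}[i)]
\item
For a given operator, the weights belong uniformly to $L_t$ exactly when the solutions satisfy a local $L_2$--$L_t$ estimate, and no other weights do better.
The case $t=\infty$ replaces the H\"older assumption of \cite{CY} by a necessary and sufficient condition for \eqref{classical}.
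\item
The bound \eqref{classical} is false in general, and no exponents $s_0>2d/(d-2)$ or $q_0>2$ work for all $\lambda$.
\item
The set of poles without a fundamental solution has dimension less than $d-2$, and its dimension can be arbitrarily close to $d-2$.
Our examples have zero pressure, so they also close the gap between $d-3$ and $d-2$ in \cite{GO}.
\end{enumerate}

The main new ingredient is Lemma \ref{Lcorona}: for arbitrary measurable coefficients, solutions satisfy a uniform Lipschitz estimate along every chain of dyadic cubes that avoids a family satisfying a Carleson packing condition.
Its proof uses tools from homogenization, although $A$ has no periodic or stationary structure.
These are the subadditive energies of Armstrong--Smart \cite{AS} and Armstrong--Kuusi \cite{AK}, the div-curl argument of Murat--Tartar \cite{MT}, and the decay of the excess relative to correctors from Avellaneda--Lin \cite{AL} and Gloria--Neukamm--Otto \cite{GNO}.
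We combine them by a stopping time construction in the style of David--Semmes \cite{DS}.
On the exceptional cubes we use a Hilbert--Schmidt property of solutions, which for elliptic systems is essentially in \cite{BGO,CGO}; see also \cite{BH}.
The upper bound for the dimension of the set of exceptional poles is the Stokes counterpart of \cite{GO} and comes from the same mechanism.
In the examples we build the coefficients from a gradient and a divergence free field, as Sou\v{c}ek \cite{So} and John--Mal\'y--Star\'a \cite{JMS} did.
A bounded discontinuous solution of a Stokes-like system in $\bR^3$ was found by Hao--Leonardi--Steinhauer \cite{HLS}.

Section \ref{S2} contains the definitions and the statements, and Section \ref{S3} some auxiliary lemmas.
Theorems \ref{TW}, \ref{TG}, \ref{TE}, and \ref{TS} are proved in Sections \ref{S4}, \ref{S5}, \ref{S6}, and \ref{S7}, respectively.

\begin{nota}
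We write $a\lesssim b$ if $a\le Cb$ with $C=C(d,\lambda)$, and we indicate further dependence by subscripts.
Linear maps between spaces of matrices carry the Hilbert--Schmidt norm.
\end{nota}

\section{Main results}\label{S2}

Let $Q_r(y)=y+(-r,r)^d$.
All cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\theta Q$ is the concentric open cube of side $\theta\ell(Q)$.
An open cube is \emph{admissible} if its center lies in $\overline\Omega$.
Functions on $\Omega$ are extended by zero, and
\[
(h)_Q=\fint_Qh\,dx,\qquad [h]_{t,Q}=\Big(\fint_Q|h|^t\,dx\Big)^{1/t},\qquad [h]_{\infty,Q}=\|h\|_{L_\infty(Q)}.
\]
The space $\rY^1_2(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|u\|_{Y^1_2}=\|u\|_{L_{2d/(d-2)}}+\|Du\|_{L_2}$.

\begin{definition}[Weak solutions]
By \emph{data} we mean a triple $\ff=(f,F,g)\in L_{2d/(d+2)}(\Omega)^d\times L_2(\Omega)^{d\times d}\times L_2(\Omega)$, and $\|\ff\|$ is the sum of the three norms.
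A pair $(u,p)\in\rY^1_2(\Omega)^d\times L_2(\Omega)$ satisfying \eqref{sys} in the sense of distributions is the \emph{solution} with data $\ff$.
If $\cL$ is replaced by $\cL^*$, we call it the \emph{adjoint solution}.
We set
\[
\langle(v,\pi),\ff\rangle=\int_\Omega(v\cdot f-Dv\cdot F-\pi g)\,dx.
\]
\end{definition}

The next definition is \cite[Definition 2.4]{CY}, stated for one pole at a time.
Since solutions need not be continuous, we put $u(y)=\lim_{\ep\to0}(u)_{Q_\ep(y)}$ whenever this limit exists.

\begin{definition}[Green functions]\label{DG}
A $d\times d$ matrix valued function $V(\cdot,y)$, with columns $V^k$, and a vector valued function $\Pi(\cdot,y)$, with entries $\Pi^k$, form a \emph{Green function with pole $y\in\Omega$} if the following hold.
\begin{enumerate}[$(a)$]
\item
$V(\cdot,y)\in W^1_{1,\rm loc}(\overline\Omega)$, $\Pi(\cdot,y)\in L_{1,\rm loc}(\overline\Omega)$, and $(1-\eta)V(\cdot,y)\in\rY^1_2(\Omega)$ for each $\eta\in C_c^\infty(\Omega)$ that equals $1$ near $y$.
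\item
$\divg V^k(\cdot,y)=0$ and $\cL V^k(\cdot,y)+\nabla\Pi^k(\cdot,y)=\delta_ye_k$ in $\Omega$, as distributions.
\item
If $(u,p)$ is the adjoint solution with data $\ff=(f,0,g)$, where $f,g\in C_c^\infty(\Omega)$, then $u(y)$ exists and
\begin{equation}\label{rep}
u^k(y)=\big\langle(V^k(\cdot,y),\Pi^k(\cdot,y)),\ff\big\rangle,\qquad k=1,\dots,d.
\end{equation}
\end{enumerate}
When $\Omega=\bR^d$, this is the \emph{fundamental solution}.
\end{definition}

\begin{definition}[Local solutions and weights]
For an admissible cube $Q$, let $\cS(Q)$ be the space of pairs $(u,p)\in W^1_2(Q\cap\Omega)^d\times L_2(Q\cap\Omega)$ with
\[
\cL u+\nabla p=0,\quad\divg u=0\quad\text{in }Q\cap\Omega,\qquad u=0\quad\text{on }Q\cap\partial\Omega.
\]
We abbreviate $Z=(Du,p)$.
For $y\in\Omega$ and $R>0$, let $w_R(y)$ and $m_R(y)$ be the smallest numbers in $[1,\infty]$ such that
\[
[u]_{2,Q_\rho(y)}\le w_R(y)[u]_{2,Q_r(y)},\qquad [Z]_{2,Q_\rho(y)}\le m_R(y)[Z]_{2,Q_r(y)}
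\]
for all $0<\rho<r\le R$ and $(u,p)\in\cS(Q_r(y))$.
The corresponding objects for $\cL^*$ are $\cS^*(Q)$, $w_R^*$, and $m_R^*$.
\end{definition}

The weights are lower semicontinuous, hence measurable, because a solution in $Q_r(y)$ is a solution in $Q_{r-|y-y'|}(y')$ for $y'$ near $y$.

\begin{definition}
Let $t\in(2,\infty]$, $R_0\in(0,\infty]$, and $C_0\ge1$.
We say that $\cL$ satisfies $(\mathrm B_t)$, respectively $(\mathrm G_t)$, if
\[
[u]_{t,Q_{r/2}(z)}\le C_0[u]_{2,Q_r(z)},\qquad\text{respectively}\qquad [Z]_{t,Q_{r/2}(z)}\le C_0[Z]_{2,Q_r(z)},
\]
for all $z\in\overline\Omega$, all finite $r\le R_0$, and all $(u,p)\in\cS(Q_r(z))$.
\end{definition}

By the reverse H\"older inequality (Lemma \ref{Lbasic}), there is $q_0=q_0(d,\lambda)\in(2,d)$ such that every $\cL$ satisfies $(\mathrm G_{q_0})$ and $(\mathrm B_{s_0})$ with $R_0=\infty$ and $C_0=C_0(d,\lambda)$, where
\[
s_0=\frac{dq_0}{d-q_0}>\frac{2d}{d-2}.
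\]
These conditions concern one solution at one scale, whereas the weights involve a supremum over all solutions and all scales.
Our first theorem says that this supremum costs no integrability.
It takes the place of the H\"older assumption in \cite{CY}.

\begin{theorem}\label{TW}
Let $t\in(2,\infty]$, $z\in\overline\Omega$, and let $R\le R_0$ be finite.
If $\cL$ satisfies $(\mathrm B_t)$, then $[w_R]_{t,Q_R(z)}\lesssim_tC_0$.
If $\cL$ satisfies $(\mathrm G_t)$, then $[m_R]_{t,Q_R(z)}\lesssim_tC_0$.
In particular, under \eqref{ell} alone, for every $R>0$,
\begin{equation}\label{wbound}
[w_R]_{s_0,Q_R(z)}+[w_R^*]_{s_0,Q_R(z)}+[m_R]_{q_0,Q_R(z)}+[m_R^*]_{q_0,Q_R(z)}\lesssim1.
\end{equation}
\end{theorem}

The following is our main result.

\begin{theorem}\label{TG}
Let $\Omega=\bR^d$ or $\bR^d_+$, $d\ge3$, and assume only \eqref{ell}.
There is a set $\cN\subset\Omega$ of Hausdorff dimension at most $d-q_0<d-2$ such that a unique Green function exists for every pole $y\in\Omega\setminus\cN$.
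For such $y$, every $R>0$, and almost every $x\in\Omega$ with $|x-y|\le R$,
\begin{align}
|V(x,y)|&\lesssim w_R(x)\,w_R^*(y)\,|x-y|^{2-d},\label{b0}\\
|D_xV(x,y)|+|\Pi(x,y)|&\lesssim m_R(x)\,w_R^*(y)\,|x-y|^{1-d}.\label{b1}
\end{align}
Moreover, $D_xV$ and $\Pi$ are weakly differentiable in $y$ off the diagonal, and for almost every $(x,y)$ with $|x-y|\le R$,
\begin{equation}\label{b2}
|D_yD_xV(x,y)|+|D_y\Pi(x,y)|\lesssim m_R(x)\,m_R^*(y)\,|x-y|^{-d}.
\end{equation}
The weights satisfy \eqref{wbound}.
\end{theorem}

The proof also gives the integral estimates and identities of \cite{CY}.

\begin{corollary}\label{Cor}
Let $y\in\Omega\setminus\cN$ and $0<r\le R$. Then
\begin{enumerate}[$i)$]
\item
$\|V(\cdot,y)\|_{Y^1_2(\Omega\setminus Q_r(y))}+\|\Pi(\cdot,y)\|_{L_2(\Omega\setminus Q_r(y))}\lesssim w_R^*(y)\,r^{1-d/2}$,
\item
$[V(\cdot,y)]_{q,Q_r(y)}\lesssim_qw_R^*(y)\,r^{2-d}$ for $1\le q<d/(d-2)$,
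\item
$[DV(\cdot,y)]_{q,Q_r(y)}+[\Pi(\cdot,y)]_{q,Q_r(y)}\lesssim_qw_R^*(y)\,r^{1-d}$ for $1\le q<d/(d-1)$.
\end{enumerate}
Formula \eqref{rep} holds for all data that are bounded near $y$.
If $w_R^*(y)<\infty$, it holds as soon as $f\in L_{t/2}$ and $F,g\in L_t$ near $y$ for some $t>d$.
Finally, if ${}^*V$ is the Green function for $\cL^*$, then $V(x,y)={}^*V(y,x)^{\rm tr}$ for almost every $(x,y)$.
\end{corollary}

Next we show that, for each individual operator, our weights are as good as any.

\begin{theorem}\label{TE}
Let $t\in(2,\infty]$ and $R_0\in(0,\infty]$, and let $R$ range over the finite numbers in $(0,R_0]$ and $z$ over $\overline\Omega$.
The following are equivalent.
\begin{enumerate}[$(a)$]
\item
$\cL$ satisfies $(\mathrm B_t)$ for some $C_0$.
\item
$\sup_{R,z}[w_R]_{t,Q_R(z)}<\infty$.
\item
There are functions $W_R,W_R'\ge0$ with $\sup_{R,z}\big([W_R]_{t,Q_R(z)}+[W_R']_{2,Q_R(z)}\big)<\infty$ such that, for almost every $(x,y)$ with $|x-y|\le R$,
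\[
|V(x,y)|\le W_R(x)W_R'(y)|x-y|^{2-d}.
\]
\end{enumerate}
The equivalence remains true with $(\mathrm G_t)$ in $(a)$, $m_R$ in $(b)$, and the inequality $|D_xV|+|\Pi|\le W_R(x)W_R'(y)|x-y|^{1-d}$ in $(c)$.

In particular, \eqref{classical} holds almost everywhere if and only if both $\cL$ and $\cL^*$ satisfy $(\mathrm B_\infty)$.
\end{theorem}

\begin{remark}\label{Rem}
The interior H\"older estimate \cite[Assumption 2.5]{CY} gives $\cN=\emptyset$; see Section \ref{S5}.
It also implies $(\mathrm B_\infty)$ when $\Omega=\bR^d$, and it does so in $\bR^d_+$ together with the boundary estimate \cite[Assumption 2.13]{CY}.
Thus the existence statement and the bound \eqref{classical} in \cite[Theorems 2.6 and 2.14]{CY} are special cases of the theorems above.
For elliptic systems, an equivalence between the unweighted bound and local boundedness was proved in \cite{KK}, with interior H\"older continuity as a standing hypothesis.
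\end{remark}

The last theorem shows that the three thresholds are sharp.
In it, $\lambda$ depends on the given exponents.
We do not determine the best $q_0$ for a fixed $\lambda$.

\begin{theorem}\label{TS}
Let $\Omega=\bR^d$ or $\bR^d_+$, $d\ge3$.
\begin{enumerate}[$(a)$]
\item
Let $s>2d/(d-2)$ and $q>2$.
There are symmetric coefficients satisfying \eqref{ell}, smooth away from one point, with the following property.
Whatever $R>0$ and $W'\in L_{1,\rm loc}$ are, the bound $|V|\le W(x)W'(y)|x-y|^{2-d}$ cannot hold almost everywhere in $\{|x-y|\le R\}$ with $W\in L_{s,\rm loc}$.
Nor can the bound $|D_xV|\le W(x)W'(y)|x-y|^{1-d}$ with $W\in L_{q,\rm loc}$.
\item
Let $0<\sigma<d-2$.
There are a compact set $K\subset\Omega$ of dimension $\sigma$, symmetric coefficients satisfying \eqref{ell}, and $f\in C_c^\infty(\Omega\setminus K)^d$ such that the solution with data $(f,0,0)$ has $p=0$ and
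\[
u^1(x)\to+\infty\quad\text{as }\dist(x,K)\to0.
\]
Consequently, no point of $K$ is the pole of a Green function.
\end{enumerate}
\end{theorem}

\section{Auxiliary lemmas}\label{S3}

We first recall some standard facts.
Then we show that all local solutions have a common majorant.

\begin{lemma}\label{Lsolve}
For all data $\ff'$ there is a unique solution $(v,\pi)$, and $\|v\|_{Y^1_2(\Omega)}+\|\pi\|_{L_2(\Omega)}\lesssim\|\ff'\|$.
The same is true for $\cL^*$.
If $(u,p)$ is the adjoint solution with data $\ff$, then
\begin{equation}\label{recip}
\langle(v,\pi),\ff\rangle=\langle(u,p),\ff'\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Solvability is \cite[Lemma 3.3]{CY}.
For \eqref{recip}, test each system with the velocity of the other one and subtract.
\end{proof}

For an admissible cube $Q$, the space $\cS(Q)$ is a separable Hilbert space with the norm
\[
\|(u,p)\|_Q^2=\ell(Q)^{-2}[u]_{2,Q}^2+[Z]_{2,Q}^2.
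\]

\begin{lemma}\label{Lbasic}
Let $Q$ be admissible, $(u,p)\in\cS(Q)$, and $0<\theta<1$.
\begin{enumerate}[$(a)$]
\item
$\|p-(p)_{Q\cap\Omega}\|_{L_t(Q\cap\Omega)}\lesssim_t\|Du\|_{L_t(Q\cap\Omega)}$ for $2\le t<\infty$.
\item
$[Du]_{2,\theta Q}\lesssim_\theta\ell(Q)^{-1}[u]_{2,Q}$.
Hence, after a constant is subtracted from $p$, we have $\|(u,p)\|_{\theta Q}\lesssim_\theta\ell(Q)^{-1}[u]_{2,Q}$.
\item
There is $c\in\bR^d$ such that $(u-c,p)\in\cS(Q)$ and $\|(u-c,p)\|_Q\lesssim[Z]_{2,Q}$.
\item
There is $q_0=q_0(d,\lambda)\in(2,d)$ such that $[Du]_{q_0,\theta Q}\lesssim_\theta[Du]_{2,Q}$.
The conditions $(\mathrm G_{q_0})$ and $(\mathrm B_{s_0})$ hold with $R_0=\infty$ and $C_0=C_0(d,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Q\cap\Omega$ is a box whose sides lie between $\ell(Q)/2$ and $\ell(Q)$.
So $(a)$ follows by duality from the solvability of the divergence equation \cite[Section III.3]{Ga}.
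The Caccioppoli inequality in $(b)$ and the reverse H\"older inequality in $(d)$ follow by a covering argument from their versions for balls and half balls \cite[Lemmas 3.5 and 8.2]{CY}; see also \cite{GM}.
Part $(c)$ is Poincar\'e's inequality, with $c=(u)_Q$ if $Q\subset\Omega$ and $c=0$ otherwise.
The last assertion follows from the reverse H\"older inequality, $(a)$, $(b)$, and Sobolev's inequality.
\end{proof}

\begin{lemma}\label{LHS}
For $0<\theta<1$, the restriction map $\cS(Q)\to\cS(\theta Q)$ has Hilbert--Schmidt norm at most $C(d,\lambda,\theta)$.
\end{lemma}

\begin{proof}
Divide $Q$ into $n^d$ equal cubes.
Suppose that $u$ has mean zero on each of them and that $(p)_{\theta Q\cap\Omega}=0$.
These are $dn^d+1$ linear conditions.
Poincar\'e's inequality gives $[u]_{2,Q}\lesssim n^{-1}\ell(Q)[Du]_{2,Q}$, and Lemma \ref{Lbasic} $(a)$, $(b)$ then give
\[
\|(u,p)\|_{\theta Q}\lesssim_\theta n^{-1}\|(u,p)\|_Q.
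\]
Apply this to each of the $d$ consecutive pairs among the cubes $\theta^{i/d}Q$, $0\le i\le d$.
We find that the restriction map has norm $\lesssim_\theta n^{-d}$ on a subspace of codimension at most $d(dn^d+1)$.
By the min-max principle, its $j$-th singular value is $\lesssim_\theta1/j$, and this sequence is square summable.
\end{proof}

From now on, a \emph{dyadic cube} is a half-open dyadic cube whose interior lies in $\Omega$.
As the domain of an equation, it is identified with its interior.

\begin{lemma}\label{Lmaj}
For each dyadic cube $S$ there are functions $a_S,b_S\ge0$, vanishing outside $3S$, such that every $(u,p)\in\cS(8S)$ satisfies
\[
|u|\le a_S\,[u]_{2,8S},\qquad |Z|\le b_S\,[Z]_{2,8S}\qquad\text{a.e. in }3S.
\]
If $3\ell(S)\le R_0$, then $(\mathrm B_t)$ implies $[a_S]_{t,3S}\lesssim C_0$, and $(\mathrm G_t)$ implies $[b_S]_{t,3S}\lesssim C_0$.
\end{lemma}

\begin{proof}
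Let $(u_j,p_j)$ be an orthonormal basis of $\cS(7S)$ and $Z_j=(Du_j,p_j)$.
On $3S$ put
\[
a_S=C\ell(S)^{-1}\Big(\sum_j|u_j|^2\Big)^{1/2},\qquad b_S=C\Big(\sum_j|Z_j|^2\Big)^{1/2}.
\]
Normalize $(u,p)$ by Lemma \ref{Lbasic} $(b)$ or $(c)$, expand it in this basis, and apply the Cauchy--Schwarz inequality.
This gives the pointwise bounds for a suitable $C=C(d,\lambda)$.
By the triangle inequality in $L_{t/2}$, $(\mathrm G_t)$, and Lemma \ref{LHS},
\[
[b_S]_{t,3S}^2\lesssim\sum_j[Z_j]_{t,3S}^2\le C_0^2\sum_j\|(u_j,p_j)\|_{6S}^2\lesssim C_0^2.
\]
The bound for $a_S$ is obtained in the same way.
\end{proof}

We fix a sequence $\psi_1,\psi_2,\dots\in C_c^\infty((-1,2)^d)$ of functions with mean zero that is dense in the mean zero subspace of $L_2((-1,2)^d)$.
For a dyadic cube $I=z+\ell[0,1)^d$, let $\psi_{i,I}(x)=\psi_i((x-z)/\ell)$.
The following Bessel inequality is classical.

\begin{lemma}\label{LBessel}
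For $h\in L_2(\bR^d)$, we have $\sum_I|I|\,|(h\psi_{i,I})_{3I}|^2\lesssim_i\|h\|_{L_2}^2$.
\end{lemma}

\begin{proof}
Fix a dyadic length $\ell$.
Write $h=h'+\divg h''$, where $h'$ is the part of $h$ with frequencies $|\xi|<1/\ell$ and $h''=\nabla\Delta^{-1}(h-h')$.
Since $\psi_i$ has mean zero, Poincar\'e's inequality and an integration by parts give, for $\ell(I)=\ell$,
\[
|I|\,|(h\psi_{i,I})_{3I}|^2\lesssim_i\int_{3I}\big(\ell^2|Dh'|^2+\ell^{-2}|h''|^2\big)\,dx.
\]
The sum over these $I$ is $\lesssim_i\int\min\{\ell|\xi|,(\ell|\xi|)^{-1}\}^2|\hat h|^2\,d\xi$.
Now sum over $\ell$.
\end{proof}

\section{Proof of Theorem \ref{TW}}\label{S4}

The theorem rests on the following lemma.

\begin{lemma}\label{Lcorona}
For every dyadic cube $I_0$ there is a family $\cB$ of dyadic subcubes of $I_0$ with
\begin{equation}\label{pack}
\sum_{S\in\cB}|S|\lesssim|I_0|
\end{equation}
and with the following property.
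Let $J\subset I\subset I_0$ be dyadic cubes such that no $S\in\cB$ satisfies $J\subset S\subset I$.
Then every $(u,p)\in\cS(8I)$ satisfies
\begin{equation}\label{lip}
[Z]_{2,3J}\lesssim[Z]_{2,3I},\qquad[u]_{2,3J}\lesssim[u]_{2,8I}.
\end{equation}
\end{lemma}

We prove the lemma in Steps 1--5 and deduce the theorem in Step 6.
Let $\bM$ be the space of trace free $d\times d$ matrices.
For a cube $Q\subset\Omega$, let
\[
\cH(Q)=\{Du:(u,p)\in\cS(Q)\}.
\]
By Lemma \ref{Lbasic}, this is a closed subspace of $L_2(Q;\bM)$.

\medskip\noindent\textbf{Step 1)}
We construct solutions with prescribed mean gradient and control their means on subcubes.
For a dyadic cube $I$, equip $\cH(I)$ with the inner product
\[
(H,H')_I=\tfrac12\fint_I(AH\cdot H'+AH'\cdot H)\,dx,
\]
and denote its norm by $\|\cdot\|_{\cH(I)}$.
For $\zeta\in\bM$, the Riesz theorem gives $G_I\zeta\in\cH(I)$, linear in $\zeta$, with
\begin{equation}\label{riesz}
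(G_I\zeta,H)_I=\zeta\cdot(H)_I\qquad\text{for all }H\in\cH(I).
\end{equation}
Define $E_I:\bM\to\bM$ by $E_I\zeta=(G_I\zeta)_I$.
Then $\zeta'\cdot E_I\zeta=(G_I\zeta',G_I\zeta)_I$, so $E_I$ is symmetric.
We claim that
\begin{equation}\label{Ebounds}
\lambda^3\Id\le E_I\le\lambda^{-1}\Id.
\end{equation}
The upper bound follows from $\|G_I\zeta\|_{\cH(I)}^2=\zeta\cdot(G_I\zeta)_I\le\lambda^{-1/2}|\zeta|\,\|G_I\zeta\|_{\cH(I)}$.
For the lower bound, let $H\in\cH(I)$ be the gradient of the solution with boundary values $\zeta x$, which exists by the Lax--Milgram theorem.
Then $(H)_I=\zeta$ and
\[
\|H\|_{\cH(I)}^2=\fint_IAH\cdot\zeta\,dx\le\lambda^{-3/2}|\zeta|\,\|H\|_{\cH(I)}.
\]
By \eqref{riesz}, $|\zeta|^2=(G_I\zeta,H)_I\le\lambda^{-3/2}|\zeta|\,\|G_I\zeta\|_{\cH(I)}$, which proves the claim.

Let a dyadic cube $T$ be partitioned into finitely many dyadic cubes $I_j$.
Put $\mu_j=|I_j|/|T|$ and $\Gamma=\sum_j\mu_jE_{I_j}-E_T$.
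The restriction of $G_T\zeta$ to $I_j$ belongs to $\cH(I_j)$.
Expanding the square and using \eqref{riesz} in each $I_j$, we get
\[
\sum_j\mu_j\|G_T\zeta-G_{I_j}\zeta\|_{\cH(I_j)}^2=\zeta\cdot E_T\zeta-2\zeta\cdot E_T\zeta+\sum_j\mu_j\,\zeta\cdot E_{I_j}\zeta=\zeta\cdot\Gamma\zeta.
\]
Hence $\Gamma\ge0$, and summation over an orthonormal basis of $\bM$ gives
\[
\sum_j\mu_j|(G_T)_{I_j}-E_{I_j}|^2\le\lambda^{-1}\tr\Gamma.
\]
Since $\tr(E_T\Gamma)\ge0$, we also have
\[
\sum_j\mu_j|E_{I_j}-E_T|^2=\sum_j\mu_j|E_{I_j}|^2-|E_T|^2-2\tr(E_T\Gamma)\le\sum_j\mu_j|E_{I_j}|^2-|E_T|^2.
\]
Now set
\[
U_T=G_TE_T^{-1},\qquad\Phi(I)=2\lambda^{-6}\big(\lambda^{-1}\tr E_I+|E_I|^2\big).
\]
Then $(U_T)_T=\Id$ and $0\le\Phi\lesssim1$.
The last two inequalities and \eqref{Ebounds} yield
\begin{equation}\label{potential}
\sum_j|I_j|\,|(U_T)_{I_j}-\Id|^2\le\sum_j|I_j|\Phi(I_j)-|T|\Phi(T).
\end{equation}
Let $P_T\xi$ be the pressure with mean zero on $T$ that belongs to $U_T\xi$.
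We extend $U_T$ and $P_T$ by zero outside $T$.
By \eqref{Ebounds} and Lemma \ref{Lbasic} $(a)$,
\begin{equation}\label{UP}
[(U_T,P_T)]_{2,T}\lesssim1.
\end{equation}

\medskip\noindent\textbf{Step 2)}
We run a stopping time argument.
The \emph{stopping cubes} of $T$ are the maximal dyadic cubes $I\subset T$ for which
\[
\text{(i)}\quad|(U_T)_I-\Id|>\tfrac12\qquad\text{or}\qquad\text{(ii)}\quad[(U_T,P_T)]_{2,3I}>\Lambda.
\]
By \eqref{UP} and the weak type estimate for the maximal function, we can fix $\Lambda=\Lambda(d,\lambda)$ so that the union of the cubes satisfying (ii) has measure at most $|T|/2$.
In particular, $T$ itself satisfies neither condition.
Let $\cT$ consist of $I_0$, its stopping cubes, their stopping cubes, and so on.
We claim that
\begin{equation}\label{tops}
\sum_{T\in\cT}|T|\lesssim|I_0|.
\end{equation}

Fix $N\ge1$, and let $\cT_N$ be the finite set of $T\in\cT$ with $\ell(T)>2^{-N}\ell(I_0)$.
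Partition each $T\in\cT_N$ into its stopping cubes that lie in $\cT_N$ and the remaining dyadic cubes of side $2^{-N}\ell(I_0)$.
Sum \eqref{potential} over $T\in\cT_N$.
The right-hand sides telescope to
\[
\sum_{I\subset I_0,\ \ell(I)=2^{-N}\ell(I_0)}|I|\Phi(I)-|I_0|\Phi(I_0)\lesssim|I_0|.
\]
So the cubes of $\cT_N$ that were stopped by (i) have total measure $\lesssim|I_0|$.
Those stopped by (ii) have total measure at most $\frac12\sum_{T\in\cT_N}|T|$.
Absorbing this term and letting $N\to\infty$, we obtain \eqref{tops}.

\medskip\noindent\textbf{Step 3)}
We show that the distance to the family $U_T\xi$ decays when $U_T$ and $AU_T$ are weakly close to constants.

\begin{lemma}\label{Lcomp}
There are positive integers $\nu$ and $n$, depending only on $d$ and $\lambda$, with the following property.
Let $I$ be a dyadic cube with $3I\subset\Omega$, and let $U:\bM\to\cH(3I)$ be linear with
\[
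|(U)_I-\Id|\le\tfrac12,\qquad[U]_{2,3I}\le\Lambda,\qquad\big|\big((U,AU)\psi_{i,I}\big)_{3I}\big|\le\tfrac1n\quad\text{for }i\le n.
\]
Then, for every $H\in\cH(3I)$ and every dyadic $J\subset I$ with $\ell(J)=2^{-\nu}\ell(I)$,
\[
\min_{\xi\in\bM}[H-U\xi]_{2,3J}\le\tfrac12[H]_{2,3I}.
\]
\end{lemma}

\begin{proof}
By scaling, let $I=[0,1)^d$.
The integer $\nu\ge2$ will be chosen at the end.
If no $n$ works, there are a cube $J$, coefficients $A_n$ satisfying \eqref{ell}, and $U_n$, $H_n$ as in the statement with $[H_n]_{2,3I}=1$, for which the conclusion fails.

We use the following div-curl argument.
Let $(v_n,\pi_n)$ solve the homogeneous system for $A_n$ in $3I$, and suppose that $Dv_n\rightharpoonup Dv$ and $A_nDv_n\rightharpoonup\sigma$ in $L_2(3I)$.
Normalize $v_n$ and $\pi_n$ to have mean zero.
Along a subsequence of any given subsequence, $v_n\to v$ strongly and $\pi_n\rightharpoonup\pi$ weakly in $L_2$, and $-\divg\sigma+\nabla\pi=0$, $\divg v=0$.
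For $0\le\eta\in C_c^\infty(3I)$, test the equation with $\eta v_n$ and the limit equation with $\eta v$.
This gives
\begin{equation}\label{divcurl}
\begin{aligned}
\int\eta\,A_nDv_n\cdot Dv_n&=\int\big(\pi_nv_n\cdot\nabla\eta-A_nDv_n\cdot(v_n\otimes\nabla\eta)\big)\\
&\to\int\big(\pi v\cdot\nabla\eta-\sigma\cdot(v\otimes\nabla\eta)\big)=\int\eta\,\sigma\cdot Dv.
\end{aligned}
\end{equation}
By \eqref{ell} and weak lower semicontinuity, it follows that
\begin{equation}\label{lsc}
\sigma\cdot Dv\ge\lambda|Dv|^2\quad\text{and}\quad\sigma\cdot Dv\ge\lambda^3|\sigma|^2\quad\text{a.e.}
\end{equation}

Pass to a subsequence along which
\[
U_n\rightharpoonup M,\qquad A_nU_n\rightharpoonup M',\qquad H_n\rightharpoonup H,\qquad A_nH_n\rightharpoonup\sigma_0.
\]
The limits $M$ and $M'$ are orthogonal to every $\psi_i$, so they are constant.
Moreover $|M-\Id|\le1/2$, so $M$ is invertible.
Put $\bar A=M'M^{-1}:\bM\to\bR^{d\times d}$.
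Applying \eqref{lsc} to $U_nM^{-1}\xi$, we find
\[
\bar A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad|\bar A\xi|\le\lambda^{-3}|\xi|\qquad(\xi\in\bM).
\]
Applying it to $H_n-U_nM^{-1}\xi$, we find $(\sigma_0-\bar A\xi)\cdot(H-\xi)\ge\lambda^3|\sigma_0-\bar A\xi|^2$ a.e.
By continuity in $\xi$, the exceptional null set can be taken independent of $\xi$.
The choice $\xi=H(x)$ shows that $\sigma_0=\bar AH$.

Thus $H$ is the gradient of a solution of a Stokes system with the constant coefficient $\bar A$.
We extend $\bar A$ to $\bR^{d\times d}$ by letting it multiply the identity matrix by a large constant.
It then satisfies \eqref{ell} with a constant depending only on $d$ and $\lambda$.
Derivatives of solutions of this system are again solutions, so Lemma \ref{Lbasic} $(b)$ and Sobolev's embedding give $\|DH\|_{L_\infty(2I)}\lesssim[H]_{2,3I}\le1$.

Let $\xi$ be the value of $H$ at the center of $J$.
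Take $0\le\eta\le1$ equal to $1$ on $3J$ and supported in $4J\subset2I$.
By \eqref{divcurl},
\[
\limsup_{n\to\infty}\,[H_n-U_nM^{-1}\xi]_{2,3J}^2\lesssim\fint_{4J}\bar A(H-\xi)\cdot(H-\xi)\,dx\lesssim4^{-\nu}.
\]
The implied constants depend only on $d$ and $\lambda$.
For $\nu=\nu(d,\lambda)$ large, this is a contradiction.
\end{proof}

\noindent\textbf{Step 4)}
We define $\cB$.
For a dyadic cube $I\subset I_0$, let $T(I)$ be the smallest cube of $\cT$ containing $I$.
Then $I$ satisfies neither (i) nor (ii) for $T=T(I)$.
We put $I$ in $\cB$ if, with $T=T(I)$,
\[
3I\not\subset T\qquad\text{or}\qquad\big|\big((U_T,AU_T)\psi_{i,I}\big)_{3I}\big|>\tfrac1n\quad\text{for some }i\le n.
\]
For a fixed $T$, the cubes of the first kind have total measure at most $2d\sum_{k\ge0}2^{-k}|T|$.
Those of the second kind have total measure $\lesssim|T|$, by Chebyshev's inequality, Lemma \ref{LBessel}, and \eqref{UP}.
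Now \eqref{tops} gives \eqref{pack}.
Note that $\cT\subset\cB$.

\medskip\noindent\textbf{Step 5)}
We prove \eqref{lip}.
Let $J\subset I$ be as in Lemma \ref{Lcorona}.
Since $\cT\subset\cB$, all dyadic cubes between $J$ and $I$ have the same $T=T(I)$.
Each of them satisfies the hypotheses of Lemma \ref{Lcomp} with $U=U_T$.
Write $P=P_T$.
Let $J_j\supset J$ be the dyadic cube of side $2^{-j\nu}\ell(I)$ for $0\le j\le k$, where $k$ is as large as possible.
Choose $\xi_j\in\bM$ to minimize
\[
e_j=[Du-U\xi_j]_{2,3J_j}.
\]
Lemma \ref{Lcomp}, applied to $Du-U\xi_j$, gives $e_{j+1}\le e_j/2$.
Hence $\sum_je_j\le2[Du]_{2,3I}$.

Because (i) and (ii) fail for $J_j$, every $\xi\in\bM$ satisfies
\[
|\xi|\le2|(U\xi)_{J_j}|\lesssim[U\xi]_{2,3J_j},\qquad[(U\xi,P\xi)]_{2,3J_j}\le\Lambda|\xi|.
\]
The first inequality shows that $|\xi_0|\lesssim[Du]_{2,3I}$ and $|\xi_{j+1}-\xi_j|\lesssim e_j$.
Therefore $|\xi_k|\lesssim[Du]_{2,3I}$, and
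\begin{equation}\label{lipDu}
[Du]_{2,3J}\lesssim[Du]_{2,3J_k}\le e_k+\Lambda|\xi_k|\lesssim[Du]_{2,3I}.
\end{equation}

For the pressure, let $c_j=(p-P\xi_j)_{3J_j}$.
By Lemma \ref{Lbasic} $(a)$, we have $[p-P\xi_j-c_j]_{2,3J_j}\lesssim e_j$.
Thus
\[
|c_{j+1}-c_j|\le[p-P\xi_j-c_j]_{2,3J_{j+1}}+[P(\xi_{j+1}-\xi_j)]_{2,3J_{j+1}}\lesssim e_j.
\]
Since $|c_0|\lesssim[Z]_{2,3I}$, we obtain $[p]_{2,3J_k}\lesssim e_k+|\xi_k|+|c_k|\lesssim[Z]_{2,3I}$.
This proves the first estimate in \eqref{lip}.

Inequality \eqref{lipDu} also holds for every dyadic $J'$ between $J$ and $I$.
By the inequalities of Poincar\'e and Caccioppoli,
\[
[u-(u)_{3J'}]_{2,3J'}\lesssim\frac{\ell(J')}{\ell(I)}[u]_{2,8I}.
\]
Summing over $J'$ gives the second estimate in \eqref{lip}, and Lemma \ref{Lcorona} is proved.

\medskip\noindent\textbf{Step 6)}
We prove Theorem \ref{TW}.
The set $Q_R(z)\cap\Omega$ is covered by a bounded number of dyadic cubes $I_0$ with $R/16<\ell(I_0)\le R/8$.
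Fix one of them, with its family $\cB$.
Let $y\in I_0$, $0<\rho<r\le R$, and $(u,p)\in\cS(Q_r(y))$.

Let $I\ni y$ be the dyadic cube with $r/16<\ell(I)\le r/8$.
Then $I\subset I_0$ and $8I\subset Q_r(y)$.
If $\rho>\ell(I)$, then trivially $[u]_{2,Q_\rho(y)}\lesssim[u]_{2,Q_r(y)}$.
Otherwise, let $J\ni y$ be the dyadic cube with $\rho\le\ell(J)<2\rho$, so that $J\subset I$ and $Q_\rho(y)\subset3J$.
If no cube of $\cB$ lies between $J$ and $I$, then \eqref{lip} gives the same bound.

In the remaining case, let $S$ be the largest cube of $\cB$ with $J\subset S\subset I$.
We have
\[
[u]_{2,8S}\lesssim[u]_{2,8I}.
\]
This is clear if $\ell(S)\ge\ell(I)/4$.
If not, the dyadic cube $S'\supset S$ of side $4\ell(S)$ satisfies $8S\subset3S'$, and \eqref{lip} applies to $S'\subset I$.
Lemma \ref{Lmaj} now gives
\[
[u]_{2,Q_\rho(y)}\lesssim[a_S]_{2,3J}[u]_{2,8S}\lesssim\big(\mathcal M(a_S^2)(y)\big)^{1/2}[u]_{2,Q_r(y)},
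\]
where $\mathcal M$ is the uncentered maximal operator over cubes.
We have shown that
\[
w_R\lesssim1+\sup_{S\in\cB}\big(\mathcal M(a_S^2)\big)^{1/2}\qquad\text{in }I_0.
\]
For $2<t<\infty$, the maximal theorem in $L_{t/2}$, Lemma \ref{Lmaj}, and \eqref{pack} give
\[
\int_{I_0}w_R^t\,dy\lesssim_t|I_0|+\sum_{S\in\cB}\int a_S^t\,dx\lesssim_tC_0^t\Big(|I_0|+\sum_{S\in\cB}|S|\Big)\lesssim C_0^t|I_0|.
\]
The case $t=\infty$ is immediate.
The same argument with $Z$ and $b_S$ in place of $u$ and $a_S$ gives the bound for $m_R$.
Finally, \eqref{wbound} follows from Lemma \ref{Lbasic} $(d)$ for $\cL$ and $\cL^*$.
\qed

\section{Proof of Theorem \ref{TG}}\label{S5}

We prove Corollary \ref{Cor} along the way.

\medskip\noindent\textbf{Step 1)}
We define the exceptional set.
Let $\cN$ be the set of $y\in\Omega$ for which there are no $\tau\in(0,1)$ and $\kappa\in[1,\infty)$ such that
\begin{equation}\label{morrey}
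[Du]_{2,Q_\rho(y)}\le\kappa\rho^{-\tau}[Z]_{2,Q_r(y)}\qquad\text{for all }0<\rho\le r\le1,\ (u,p)\in\cS^*(Q_r(y)).
\end{equation}
An interior $C^{\alpha_0}$-estimate and Caccioppoli's inequality imply \eqref{morrey} with $\tau=1-\alpha_0$ at every $y$, as was claimed in Remark \ref{Rem}.

Let $b_S^*$ be the majorants of Lemma \ref{Lmaj} for $\cL^*$, so that $[b_S^*]_{q_0,3S}\lesssim1$.
Fix $\tau\in(0,1)$.
Call a dyadic cube $J$ of side $2^{-j}\le1$ \emph{heavy} if $[b_S^*]_{2,3J}>2^{j\tau}$ for some dyadic $S\supset J$ with $\ell(S)\le1$.
By Chebyshev's inequality, a given $S$ accounts for at most $C2^{j(d-\tau q_0)}|S|$ heavy cubes of side $2^{-j}$.
So a unit dyadic cube contains at most $C(j+1)2^{j(d-\tau q_0)}$ of them.
Hence the points that lie in infinitely many heavy cubes form a set of dimension at most $d-\tau q_0$.

For any other point $y$, there is $\kappa'$ such that $[b_S^*]_{2,3J}\le\kappa'\ell(J)^{-\tau}$ whenever $y\in J\subset S$ and $\ell(S)\le1$.
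Choose $I$ and $J$ as in Step 6 of Section \ref{S4} and apply Lemma \ref{Lmaj} with $S=I$.
This gives \eqref{morrey}.
Letting $\tau\to1$, we conclude that $\cN$ has dimension at most $d-q_0$.

\medskip\noindent\textbf{Step 2)}
We estimate the averaged Green function.
Fix $k$.
For $0<\ep\le1$, let $X_\ep=(V_\ep^k,\Pi_\ep^k)$ be the solution with data $(|Q_\ep(y)|^{-1}\chi_{Q_\ep(y)\cap\Omega}\,e_k,0,0)$.
By \eqref{recip}, the adjoint solution $(u,p)$ with data $\ff$ satisfies
\begin{equation}\label{avrep}
\langle X_\ep,\ff\rangle=(u^k)_{Q_\ep(y)}.
\end{equation}
For $O\subset\Omega$, write $\|(v,\pi)\|_{(O)}=\|v\|_{Y^1_2(O)}+\|\pi\|_{L_2(O)}$.
This is comparable to the supremum of $|\langle(v,\pi),\ff\rangle|$ over data that vanish outside $O$ and have $\|\ff\|\le1$.
By Lemma \ref{Lsolve},
\begin{equation}\label{energy}
\|X_\ep\|_{(\Omega)}\lesssim\ep^{1-d/2}.
\end{equation}

Let $\ff$ vanish in $Q_r(y)$, with $\|\ff\|\le1$.
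Then $(u,p)\in\cS^*(Q_r(y))$, and Lemma \ref{Lsolve} gives
\[
[u]_{2,Q_r(y)}\lesssim r^{1-d/2},\qquad[Z]_{2,Q_r(y)}\lesssim r^{-d/2}.
\]
If $\ep<r\le R$, it follows that $|(u)_{Q_\ep(y)}|\lesssim w_R^*(y)r^{1-d/2}$.
Using \eqref{avrep} in this case and \eqref{energy} when $\ep\ge r$, we get
\begin{equation}\label{outer}
\|X_\ep\|_{(\Omega\setminus Q_r(y))}\lesssim w_R^*(y)\,r^{1-d/2}\qquad\text{for all }\ep\text{ and all }r\le R.
\end{equation}
If $y\notin\cN$ and $\ep/2\le\ep'\le\ep\le r\le1$, then Poincar\'e's inequality and \eqref{morrey} give $|(u)_{Q_\ep(y)}-(u)_{Q_{\ep'}(y)}|\lesssim\kappa\ep^{1-\tau}r^{-d/2}$.
Hence
\begin{equation}\label{cauchy}
\|X_\ep-X_{\ep'}\|_{(\Omega\setminus Q_r(y))}\lesssim\kappa\,\ep^{1-\tau}r^{-d/2}.
\end{equation}

\medskip\noindent\textbf{Step 3)}
We pass to the limit for $y\notin\cN$.
Apply H\"older's inequality, with \eqref{energy} on $Q_\ep(y)$ and with \eqref{cauchy} on the shells $Q_{2r}(y)\setminus Q_r(y)$, where $r=2^i\ep<1$.
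This shows that the norm of $X_\ep-X_{\ep'}$ in $W^1_1(Q_1(y))\times L_1(Q_1(y))$ is
\[
\lesssim\kappa\,\ep^{1-\tau}\big(1+\log(1/\ep)\big).
\]
These bounds are summable over dyadic $\ep$.
Therefore $X_\ep$ converges as $\ep\to0$, both in that space and in $\|\cdot\|_{(\Omega\setminus Q_r(y))}$ for every $r>0$.
We define $(V^k(\cdot,y),\Pi^k(\cdot,y))$ to be the limit.
Since $X_\ep$ depends continuously on $y$, the limit has a representative that is measurable in $(x,y)$.

Properties $(a)$ and $(b)$ of Definition \ref{DG} follow from this convergence.
Letting $\ep\to0$ in \eqref{avrep} gives \eqref{rep} for all data that are bounded near $y$, and in particular $(c)$.
Property $(c)$ determines the integrals of $V(\cdot,y)$ and $\Pi(\cdot,y)$ against test functions, so the Green function is unique.

Estimate $i)$ of Corollary \ref{Cor} follows from \eqref{outer}.
Estimates $ii)$ and $iii)$ follow from $i)$ by H\"older's inequality on dyadic shells and summation.
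For the same reason they hold for $X_\ep$, uniformly in $\ep$.
So if $w_R^*(y)<\infty$, then $X_\ep$ converges weakly near $y$ in the spaces of $ii)$ and $iii)$.
This gives \eqref{rep} for the larger class of data in the corollary.

Let $(v,\pi)$ be the solution with data $(f,0,0)$, where $f\in C_c^\infty(\Omega)^d$.
Use \eqref{recip} and \eqref{rep} with smooth data $\ff$ supported away from $\supp f$.
Fubini's theorem applies because of $i)$ and \eqref{wbound}, and we obtain
\begin{equation}\label{rep2}
v(x)=\int_\Omega V(x,y)f(y)\,dy,\qquad Dv(x)=\int_\Omega D_xV(x,y)f(y)\,dy
\end{equation}
for almost every $x\notin\supp f$.
Comparing the first formula with \eqref{rep} for ${}^*V$ gives $V(x,y)={}^*V(y,x)^{\rm tr}$ almost everywhere.

\medskip\noindent\textbf{Step 4)}
We prove \eqref{b0} and \eqref{b1}.
Let $x\ne y$ be a Lebesgue point of $V(\cdot,y)$ and of
\[
\cZ^k(\cdot,y)=(DV^k(\cdot,y),\Pi^k(\cdot,y)),
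\]
with $|x-y|\le R$.
Put $r=|x-y|_\infty/2$, where $|\cdot|_\infty$ is the maximum norm.
Then $Q_r(x)$ and $Q_r(y)$ are disjoint, and $(V^k(\cdot,y),\Pi^k(\cdot,y))\in\cS(Q_r(x))$.
By the definition of the weights and by $i)$,
\begin{align*}
|V^k(x,y)|&\le w_R(x)[V^k(\cdot,y)]_{2,Q_r(x)}\lesssim w_R(x)w_R^*(y)\,r^{2-d},\\
|\cZ^k(x,y)|&\le m_R(x)[\cZ^k(\cdot,y)]_{2,Q_r(x)}\lesssim m_R(x)w_R^*(y)\,r^{1-d}.
\end{align*}

\medskip\noindent\textbf{Step 5)}
We prove \eqref{b2}.
Let $x_0\ne y_0$ be points of $\Omega$, and put
\[
r=|x_0-y_0|_\infty/8,\qquad O=\Omega\cap Q_{2r}(x_0),\qquad O'=\Omega\cap Q_r(y_0).
\]
For $\phi=(F,g)\in L_2(O)$, let $(u_\phi,p_\phi)$ be the adjoint solution with data $(0,F,g)$.
The map $\phi\mapsto(u_\phi,p_\phi)$ is bounded from $L_2(O)$ into $\cS^*(Q_{2r}(y_0))$.
If $\{\phi_i\}$ is an orthonormal basis of $L_2(O)$, then Lemma \ref{LHS} shows that
\[
\sum_i\|u_{\phi_i}\|_{W^1_2(O')}^2<\infty.
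\]
By \eqref{rep}, for $y\in O'\setminus\cN$ we have
\[
\cZ^k(\cdot,y)=-\sum_iu^k_{\phi_i}(y)\,\phi_i\quad\text{in }L_2(O).
\]
Thus $y\mapsto\cZ^k(\cdot,y)$ belongs to $W^1_2(O';L_2(O))$, and the series may be differentiated term by term.
This map takes values in the subspace $\{(Dv,\pi):(v,\pi)\in\cS(Q_{2r}(x_0))\}$, which is closed by Lemma \ref{Lbasic} $(c)$.
Hence so do its partial derivatives.

Suppose that $r\le R$.
Almost every $y\in O'$ is a Lebesgue point of all the $Du_{\phi_i}$.
For such $y$ and every finite linear combination $\phi$ of the $\phi_i$,
\[
\Big|\int_OD_y\cZ^k(\cdot,y)\cdot\phi\,dx\Big|\le m_R^*(y)[(Du_\phi,p_\phi)]_{2,Q_r(y)}\lesssim m_R^*(y)\,r^{-d/2}\|\phi\|_{L_2(O)}.
\]
So $\|D_y\cZ^k(\cdot,y)\|_{L_2(O)}\lesssim m_R^*(y)r^{-d/2}$.
For almost every $x\in\Omega\cap Q_r(x_0)$, we conclude that
\[
|D_y\cZ^k(x,y)|\lesssim m_R(x)[D_y\cZ^k(\cdot,y)]_{2,Q_r(x)}\lesssim m_R(x)m_R^*(y)\,r^{-d}.
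\]
Here $6r<|x-y|_\infty<10r$.
Countably many such products $Q_r(x_0)\times Q_r(y_0)$ cover the set $\{0<|x-y|\le R\}$, and \eqref{b2} follows.
\qed

\section{Proof of Theorem \ref{TE}}\label{S6}

Theorem \ref{TW} shows that $(a)$ implies $(b)$, and Theorem \ref{TG} shows that $(b)$ implies $(c)$.
We prove that $(c)$ implies $(a)$.
By a covering argument, it suffices to treat radii $r$ with $R:=2\sqrt d\,r\le R_0$.
In this section the implied constants may depend on the supremum in $(c)$.

\medskip\noindent\textbf{Step 1)}
Let $(u,p)\in\cS(Q_r(z))$.
Let $(u^*,p^*)$ be the adjoint solution with bounded data $\ff=(f,F,g)$ that vanish outside $Q_{r/2}(z)$.
Put $Q'=Q_{0.8r}(z)$ and
\[
O=\{x\in\Omega:0.7r\le|x-z|_\infty\le0.8r\},\qquad O'=\{x\in\Omega:0.6r<|x-z|_\infty<0.9r\}.
\]
We claim that
\begin{equation}\label{dual}
|\langle(u,p),\ff\rangle|\lesssim r^{d/2-1}\|u^*\|_{L_2(O')}\|(u,p)\|_{Q'}.
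\end{equation}

Take $\eta\in C_c^\infty(Q')$ with $\eta=1$ on $Q_{0.7r}(z)$ and $|\nabla\eta|\lesssim1/r$.
Test the system for $u^*$ with $\eta u$ and the system for $u$ with $\eta u^*$, and subtract.
Since $\int u\cdot\nabla\eta=\int\divg(\eta u)=0$, for every constant $c$ we get
\[
\langle(u,p),\ff\rangle=\int_O\Big(A(u\otimes\nabla\eta)\cdot Du^*-ADu\cdot(u^*\otimes\nabla\eta)+\big(pu^*-(p^*-c)u\big)\cdot\nabla\eta\Big)\,dx.
\]
Cover the connected set $O$ by a bounded number of cubes $Q_{r/80}(x_i)$ with $x_i\in O$.
We have $(u^*,p^*)\in\cS^*(Q_{r/10}(x_i))$.
So Lemma \ref{Lbasic} $(a)$, $(b)$ bound the $L_2$-norms of $Du^*$ and of $p^*$ minus its mean on $\Omega\cap Q_{r/40}(x_i)$ by $Cr^{-1}\|u^*\|_{L_2(O')}$.
If two of the small cubes meet in $O$, their doubles share a subset of $\Omega$ of measure $\gtrsim r^d$, which lets us compare the two means.
By connectedness, there is $c$ with
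\[
\|Du^*\|_{L_2(O)}+\|p^*-c\|_{L_2(O)}\lesssim r^{-1}\|u^*\|_{L_2(O')}.
\]
The Cauchy--Schwarz inequality now gives \eqref{dual}.

\medskip\noindent\textbf{Step 2)}
Let $t'$ be the exponent conjugate to $t$.
Assume the bound for $V$ in $(c)$, and take $\ff=(f,0,0)$.
By \eqref{rep} and H\"older's inequality,
\[
|u^*(y)|\lesssim W_R'(y)\,r^{2-d+d/t}\|f\|_{L_{t'}}\quad\text{for a.e. }y\in O'.
\]
Normalize $p$ by Lemma \ref{Lbasic} $(b)$.
Then \eqref{dual} yields
\[
\Big|\int u\cdot f\,dx\Big|\lesssim r^{d/t}[u]_{2,Q_r(z)}\|f\|_{L_{t'}},
\]
and $(\mathrm B_t)$ follows by duality.

If instead we assume the bound for $D_xV$ and $\Pi$, we take $\ff=(0,F,g)$ and get $|u^*(y)|\lesssim W_R'(y)r^{1-d+d/t}\|(F,g)\|_{L_{t'}}$.
Normalize $u$ by Lemma \ref{Lbasic} $(c)$.
Then \eqref{dual} yields
\[
\Big|\int Z\cdot(F,g)\,dx\Big|\lesssim r^{d/t}[Z]_{2,Q_r(z)}\|(F,g)\|_{L_{t'}},
\]
which gives $(\mathrm G_t)$.

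\medskip\noindent\textbf{Step 3)}
If $\cL$ and $\cL^*$ satisfy $(\mathrm B_\infty)$, then $w_R$ and $w_R^*$ are bounded uniformly in $R\le R_0$, and \eqref{b0} gives \eqref{classical}.
Conversely, by the symmetry in Corollary \ref{Cor}, \eqref{classical} implies $(c)$ with $t=\infty$ for both $\cL$ and $\cL^*$.
\qed

\section{Proof of Theorem \ref{TS}}\label{S7}

In this section, implied constants may depend on the parameters of the construction, but never on the point or the cube under consideration.
Both examples come from one lemma.

\begin{lemma}\label{Lex}
Let $K\subset\bR^d$ be a nonempty compact null set, let $\delta=\dist(\cdot,K)$, and let $\gamma\ge1$ satisfy
\begin{equation}\label{Kcond}
\int_{B_r(z)}\delta^{-2\gamma}\,dx\lesssim r^{d-2\gamma}\qquad(z\in K,\ r>0).
\end{equation}
Let $u_0\in W^1_2(\bR^d)^d$ be compactly supported, divergence free, and smooth off $K$, with $|Du_0|+\delta|D^2u_0|\lesssim\delta^{-\gamma}$.
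Then there are symmetric coefficients $A$, smooth off $K$ and satisfying \eqref{ell} for some $\lambda$, with the following property.
For every $\ep>0$ there is a divergence free $u\in W^1_2(\bR^d)^d$, supported in $\supp u_0\cup\{\delta<\ep\}$, such that $\cL u\in C_c^\infty(\bR^d\setminus K)^d$ and, near $K$,
\begin{equation}\label{ubounds}
|u-u_0|\lesssim\delta^{1-\gamma},\qquad\delta^{-\gamma}\lesssim|Du|\lesssim\delta^{-\gamma},\qquad|D^2u|\lesssim\delta^{-\gamma-1}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1)}
We perturb $u_0$ so that its gradient has rank at least two, uniformly.
Take a Whitney decomposition $\{J\}$ of $\bR^d\setminus K$ such that $\delta$ is comparable to $\ell(J)$ on $2J$.
Each $2J$ meets a bounded number of the other doubles.
So we can color the cubes with colors $1,\dots,N$ in such a way that cubes of one color have disjoint doubles.

Fix $\eta\in C_c^\infty((-1,1)^d)$ with $\eta\ge0$ and $\eta=1$ near $[-\frac12,\frac12]^d$.
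For $M\in\bM$ put
\[
\varphi_M^i=\tfrac1dD_j\big(\eta\,((Mx)_ix_j-(Mx)_jx_i)\big).
\]
This field is divergence free and equals $Mx$ on $[-\frac12,\frac12]^d$.
With $x_J$ the center of $J$, set
\begin{equation}\label{Udef}
U=u_0+\sum_J\ell(J)^{1-\gamma}\varphi_{M_J}\Big(\frac{x-x_J}{\ell(J)}\Big),
\end{equation}
where $|M_J|\le t_i$ if $J$ has color $i$, and $1=t_1\ge t_2\ge\dots\ge t_N>0$.
Whatever the choices, $U$ and all of its partial sums $v$ satisfy
\[
|v-u_0|\lesssim\delta^{1-\gamma},\qquad|Dv|+\delta|D^2v|\lesssim\delta^{-\gamma},
\]
with fixed constants.

We choose the $M_J$ one color at a time.
The set $\cR\subset\bM$ of matrices of rank at most one is parametrized by $a\otimes b$ with $|b|=1$ and $a\cdot b=0$, that is, by $2d-2$ parameters.
Let $J$ have color $i$, and let $v$ be the partial sum over the colors less than $i$.
Fix $L$ with $\ell(J)^\gamma|Dv|\le L$ on $J$, independent of $J$.
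For $0<c\le1$, the set
\[
\{\xi-\ell(J)^\gamma Dv(x):\xi\in\cR,\ |\xi|\le L+2,\ x\in J\}\subset\bM
\]
can be covered by $Cc^{-(3d-2)}$ balls of radius $c$.
Since $\dim\bM=d^2-1$, its $c$-neighborhood has volume at most $Cc^{d^2-3d+1}\le Cc$.
Here we use $d\ge3$.
For some $c_i\in(0,1]$ independent of $J$, the $c_i$-neighborhood therefore does not cover the ball $\{|M|\le t_i\}$.
Thus we can choose $M_J$ with
\[
\dist\big(\ell(J)^\gamma Dv(x)+M_J,\cR\big)\ge c_i\qquad\text{for all }x\in J.
\]
The later colors change $\ell(J)^\gamma DU$ on $J$ by at most $Ct_{i+1}$, and we choose $t_{i+1}$ so that this is at most $c_i/2$.

In the end, the values of $\ell(J)^\gamma DU$ on $J$ lie in a compact subset of $\bM\setminus\cR$ that does not depend on $J$.
So the second largest singular value of $DU$ is $\gtrsim\delta^{-\gamma}$.
The least eigenvalue of the symmetric matrix
\[
H_{\alpha\beta}=|DU|^2\delta_{\alpha\beta}-D_\alpha U\cdot D_\beta U
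\]
is at least the square of this singular value, and hence is $\gtrsim\delta^{-2\gamma}$.

\medskip\noindent\textbf{Step 2)}
We construct a divergence free stress.
Put
\[
h=\sum_J\ell(J)^{-2\gamma}\eta\Big(\frac{x-x_J}{\ell(J)}\Big),\qquad\Xi(x)=\frac1{|\partial B_1|}\int\frac{x-y}{|x-y|^d}h(y)\,dy.
\]
Then $h$ is comparable to $\delta^{-2\gamma}$ and $|Dh|\lesssim\delta^{-2\gamma-1}$.
Off $K$, the field $\Xi$ is smooth, $\divg\Xi=h$, and
\[
|D^j\Xi|\lesssim\delta^{1-2\gamma-j},\qquad j=0,1.
\]
To see this at a point $x$, split $h$ by a smooth cutoff adapted to $B_{\delta(x)/2}(x)$.
The near part is estimated by the bounds for $h$ and $Dh$.
By \eqref{Kcond}, the far part is $\lesssim\sum_{k\ge0}(2^k\delta(x))^{1-2\gamma-j}$.

Define
\[
X=H^{-1}\Xi,\qquad\Psi^i_{\alpha\beta}=X_\alpha D_\beta U^i-X_\beta D_\alpha U^i,\qquad\Sigma^i_\beta=D_\alpha\Psi^i_{\alpha\beta}.
\]
Then $|X|\lesssim\delta$ and $|DX|\lesssim1$, so that $|\Psi|\lesssim\delta^{1-\gamma}$ and $|D\Psi|\lesssim\delta^{-\gamma}$.
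Moreover, $\Psi^i_{\alpha\beta}D_\beta U^i=(HX)_\alpha=\Xi_\alpha$.
Take the divergence of this identity.
Since $\Psi$ is antisymmetric in $\alpha,\beta$, we obtain
\begin{equation}\label{pos}
\Sigma\cdot DU=h\gtrsim|\Sigma|^2+|DU|^2\qquad\text{off }K.
\end{equation}

Both $U-u_0$ and $\Psi$ belong to $W^1_{2,\rm loc}(\bR^d)$.
Indeed, multiply them by the cutoff $\min\{1,(\delta/\rho-1)_+\}$.
The terms containing the gradient of the cutoff are $\lesssim\delta^{-\gamma}\chi_{\{\delta<2\rho\}}$, which tends to zero in $L_2$ as $\rho\to0$ by \eqref{Kcond}.
Hence $\divg U=0$ and, by antisymmetry, $\divg\Sigma=0$ in all of $\bR^d$ in the sense of distributions.

\medskip\noindent\textbf{Step 3)}
We define the coefficients.
Let $A$ be the identity on $K$, and off $K$ put
\[
A\xi=\xi-\frac{DU\cdot\xi}{|DU|^2}DU+\frac{\Sigma\cdot\xi}{h}\Sigma.
\]
Then $A$ is symmetric and bounded, and $A\,DU=\Sigma$.
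Write $\xi=\xi'+s\,DU/|DU|$ with $\xi'\cdot DU=0$.
We have
\[
A\xi\cdot\xi=|\xi'|^2+\frac{(\Sigma\cdot\xi)^2}{h},\qquad\frac{|s|h}{|DU|}\le|\Sigma\cdot\xi|+|\Sigma||\xi'|.
\]
By \eqref{pos}, it follows that $s^2\lesssim A\xi\cdot\xi$, so \eqref{ell} holds for some $\lambda$.
Also $\cL U=0$ in $\bR^d$.

Finally, obtain $u$ from \eqref{Udef} by keeping only the cubes with $\ell(J)<c\ep$, for a small constant $c$.
Then $u$ has the required support and equals $U$ near $K$.
So $\cL u$ vanishes near $K$ and is smooth elsewhere, and \eqref{ubounds} holds.
\end{proof}

In both parts of the theorem, a translation places the support of $u$ inside $\Omega$.
Then $(u,0)$ is both the solution and the adjoint solution with data $(f,0,0)$, where $f=\cL u$.

\begin{proof}[Proof of Theorem \ref{TS} $(a)$]
Apply Lemma \ref{Lex} with $K$ a single point and $u_0=0$.
Choose $1<\gamma<d/2$ so close to $d/2$ that $s(\gamma-1)>d$ and $q\gamma>d$.
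By \eqref{ubounds}, $Du$ is not in $L_q$ near $K$.
Taylor's formula on a ball of radius $cr$, with $c$ small, together with \eqref{ubounds}, gives
\[
\int_{\{r<\delta<2r\}}|u|^s\,dx\gtrsim r^{d-s(\gamma-1)}
\]
for small $r$.
So $u$ is not in $L_s$ near $K$.

Given $R$, take $\ep<R/2$.
Since $f$ vanishes near $K$, formula \eqref{rep2} shows that the first bound in $(a)$ would imply $|u|\lesssim W$ near $K$.
The second would imply $|Du|\lesssim W$ near $K$.
Both are impossible for $W$ in the stated classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TS} $(b)$]
Define $\theta<1/2$ by $2^d\theta^\sigma=1$.
Let $K$ be the Cantor set obtained from $[0,1]^d$ by repeatedly replacing each cube by its $2^d$ corner cubes, scaled by the factor $\theta$.
It has dimension $\sigma$, and
\[
|B_r(z)\cap\{\delta<\rho\}|\lesssim r^\sigma\rho^{d-\sigma}\qquad(z\in K,\ 0<\rho\le r).
\]
Since $\sigma<d-2$, summation over dyadic $\rho$ gives \eqref{Kcond} with $\gamma=1$.

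Let $a=1-2\theta$, and take $\zeta\in C_c^\infty((-a,1+a)^d)$ equal to $1$ near $[-a/2,1+a/2]^d$.
The field
\[
\varphi=(D_2(\zeta x_2),-D_1(\zeta x_2),0,\dots,0)
\]
is divergence free and equals $e_1$ on $[-a/2,1+a/2]^d$.
For each cube $I=z+\theta^k[0,1]^d$ of generation $k\ge0$, put $\varphi_I(x)=\varphi(\theta^{-k}(x-z))$, and let $u_0=\sum_I\varphi_I$.

The boxes $z+\theta^k(-a,1+a)^d$ of one generation are disjoint.
Each of them lies in the set where the field of the parent cube equals $e_1$.
The gradient of the sum over generation $k$ has $L_2$-norm $\lesssim\theta^{k(d-2-\sigma)/2}$, so $u_0\in W^1_2(\bR^d)^d$.
Near any point off $K$, at most one $\varphi_I$ is nonconstant, and there $\delta$ is comparable to $\ell(I)$.
Hence $|Du_0|+\delta|D^2u_0|\lesssim\delta^{-1}$.
Moreover,
\[
u_0^1(x)\ge k-\|\varphi\|_{L_\infty}\qquad\text{if }0<\delta(x)<a\theta^k/2.
\]

Lemma \ref{Lex} with $\gamma=1$ gives $A$ and $u$ such that $u-u_0$ is bounded near $K$.
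Thus $u^1\to+\infty$ as $\delta\to0$, and $(u^1)_{Q_r(y)}\to+\infty$ as $r\to0$ for every $y\in K$.
This is incompatible with Definition \ref{DG} $(c)$.
\end{proof}

\end{document}
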